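\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kkett}[1]{\|#1\rangle\!\rangle}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{On the symbol map of odd-dimensional quantum spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hfill\begin{minipage}{8cm}
\textit{``\ldots it is an error to believe that rigor in the proof is the enemy of
simplicity''}, David Hilbert~\cite{Hil02}.
\end{minipage}

\vspace{1cm}

\noindent
This note gives a short proof of a theorem of D'Andrea \cite[Theorem 5.3]{DA07}:
up to exponentially small errors, the generators of an odd-dimensional quantum
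sphere act on its $L^2$-space as weighted shifts. The theorem extends to higher
dimensions the symbol map introduced by Connes for $SU_q(2)$ \cite{Con04}.
Throughout, $\ell>1$ and $0<q<1$ are fixed, and $p:=q^2$. The sphere is that of
Vaksman and Soibelman \cite{VS91}, whose $*$-algebra $\A(S^{2\ell+1}_q)$ has
generators $z_1,\ldots,z_{\ell+1}$ and relations
\begin{gather*}
z_iz_j=qz_jz_i\quad(i<j)\;,\qquad z_i^*z_j=qz_jz_i^*\quad(i\neq j)\;,\\
[z_i^*,z_i]=(1-p)\sum\nolimits_{j<i}z_jz_j^*\;,\qquad
z_1z_1^*+\ldots+z_{\ell+1}z_{\ell+1}^*=1\;.
\end{gather*}

Applied to a Gelfand--Tsetlin vector, each $z_i^*$ produces up to $2^\ell$ terms.
One of them, which we call \emph{principal}, survives in the approximation. In
\cite{DA07} the others are shown to be small by an induction on tableaux, based on
the explicit Clebsch--Gordan coefficients of $SU_q(\ell+1)$ and on an estimate for
them from \cite{CP07}. We never examine these other terms. By the last relation
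above, the squares of all the coefficients add up to $1$, and so do the squares of
the weights of the approximating shifts. Hence a \emph{lower bound on the principal
coefficients alone} leaves no room for anything else. The principal coefficients
are ratios of norms of orthogonal polynomials, and these norms come from one
integration by parts on the quantum disk. No Clebsch--Gordan coefficient has to be
evaluated, and the resulting constant does not depend on $q$.

Section \ref{sec:1} lists the three standard facts about the left regular
representation that we use, and Section \ref{sec:2} states the theorem. In Section
\ref{sec:3} the basis vectors are written as products of polynomials on the disk.
The theorem is proved in Section \ref{sec:4}, and earlier work is discussed in
Section \ref{sec:5}.

\section{The left regular representation}\label{sec:1}

The quantum disk is generated by the operators $Ae_k=q^ke_k$ and
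$Be_k=\sqrt{1-p^{k+1}}\,e_{k+1}$ on $\ell^2(\N)$, which satisfy
\begin{equation}\label{eq:disk}
AB=qBA\;,\qquad BB^*=1-A^2\;,\qquad B^*B=1-pA^2\;.
\end{equation}
Let $u$ be the unitary generator of $\A(S^1)$. The sphere has a well known
$*$-homomorphism $\varphi$ into the tensor product of a circle and $\ell$ disks,
whose factors we number from $0$ to $\ell$:
$$
\varphi(z_1)=u\otimes A^{\otimes\ell}\;,\qquad
\varphi(z_{j+1})=1^{\otimes j}\otimes B\otimes A^{\otimes(\ell-j)}\quad(1\leq j\leq\ell)\;.
$$
Put $\tau_0(u^k):=\delta_{k,0}$, and $\tau_s(f):=\mathrm{Tr}(fA^{2s})$ for $s\geq 1$.
The first fact we need is the formula for the Haar state $\omega$, which is a
multiple Jackson integral (see \cite[Propositions 3.1.1 and 3.1.3]{Flo97}, or
\cite{MK22} for an elementary derivation).\footnote{The sphere is embedded in
$SU_q(\ell+1)$ through the last row in \cite{MK22} and through the first row in
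\cite{CP07,DA07}. Both embeddings give a torus-invariant state with modular
automorphism $z_i\mapsto p^{i-1}z_i$, and this determines the state \cite{MK22}.}
\begin{itemize}
\item[(H)] $\omega=\kappa\,(\tau_0\otimes\tau_1\otimes\ldots\otimes\tau_\ell)\circ\varphi$,
where $\kappa=\prod_{s=1}^\ell(1-p^s)$.
\end{itemize}

Let $\HH$ be the completion of $\A(S^{2\ell+1}_q)$ for the inner product
$\inner{x,y}=\omega(x^*y)$, and let $\pi$ be the representation by left
multiplication. The space $\HH$ has an orthonormal basis indexed by the
Gelfand--Tsetlin tableaux with top row $(n+h,h,\ldots,h,0)$, where $n,h\in\N$
\cite{CP07}. In such a tableau the row of length $i+1\geq 2$ has the form
$(h+a_i,h,\ldots,h,h-b_i)$, and we call the bottom entry $h-b_0$. These are the
coordinates of \cite[Section 5.3]{DA07}. Thus the basis vectors $\ket{\lambda}$ are
labelled by the set $\Lambda_0$ of integer vectors
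$\lambda=(a_1,\ldots,a_\ell;b_0,\ldots,b_\ell)$ with
$$
0\leq a_1\leq\ldots\leq a_\ell=n\;,\qquad
0\leq b_1\leq\ldots\leq b_\ell=h\;,\qquad
-a_1\leq b_0\leq b_1\;.
$$
The vector $\ket{0}$ is a multiple of $1$, and we set $\ket{\lambda}:=0$ for
$\lambda\notin\Lambda_0$. We refer to $(a_i,b_i)$ as \emph{level $i$} of $\lambda$,
and to $b_0$ as level $0$.

The operator $\pi(z_{j+1}^*)$, for $0\leq j\leq\ell$, adds one box to each of the
top $\ell+1-j$ rows of a tableau \cite[Sections 4--5]{CP07}. The new tableau is again
of the above form, up to an additive constant, so each box goes to one end of its
row. This is the selection rule:
\begin{itemize}
\item[(S)] $\pi(z_{j+1}^*)\ket{\lambda}$ is a linear combination of basis vectors
whose labels agree with $\lambda$ at the levels $i<j$, and differ from it at each
level $i\geq j$ by one of the moves $a_i\to a_i+1$, $b_i\to b_i-1$. At level $0$
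only the second move exists.
\end{itemize}
In the principal term the second move is made at every level $i\geq j$. We denote
its label by $\lambda-\varepsilon_j$. The last fact is the choice of phases made in
\cite[(5.2)--(5.3)]{DA07}, where the principal term carries the sign $+1$:
\begin{itemize}
\item[(P)] $c_j(\lambda):=\inner{\lambda-\varepsilon_j|\pi(z_{j+1}^*)|\lambda}\geq 0$.
\end{itemize}

\section{The symbol map}\label{sec:2}

Let $\Lambda\supset\Lambda_0$ be defined by the conditions
$0\leq a_1\leq\ldots\leq a_\ell$ and $b_0\leq b_1\leq\ldots\leq b_\ell$. Let $\hat\HH$
have orthonormal basis $\kkett{\lambda}$, $\lambda\in\Lambda$, and let
$W\ket{\lambda}:=\kkett{\lambda}$ be the inclusion of $\HH$ in
$\hat\HH$.\footnote{In \cite{DA07} the condition $h\geq 0$ is kept in the definition
of $\Lambda$. This has no effect on $W^*\rho(z_i)W$.}
The symbol map $\rho$ is obtained from $\varphi$ by letting $u$ shift $b_0$ and
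letting the $j$th disk act on the coordinate $b_j-b_{j-1}$. Explicitly,
$\rho(z_{j+1}^*)\kkett{\lambda}=t_j(\lambda)\kkett{\lambda-\varepsilon_j}$, with
$$
t_0(\lambda)=q^{h-b_0}\;,\qquad
t_j(\lambda)=q^{h-b_j}\sqrt{1-p^{b_j-b_{j-1}}}\quad(1\leq j\leq\ell)\;.
$$
The squares of these weights telescope, so that
\begin{equation}\label{eq:t}
\sum\nolimits_{j=0}^\ell t_j(\lambda)^2=1\;,\qquad t_j(\lambda)^2\leq p^{h-b_j}\;.
\end{equation}

A \emph{shift operator} on $\HH$ is one whose matrix in the basis $\ket{\lambda}$ has
no two non-zero entries in the same row or column. These entries are its
\emph{weights}.

\begin{thm}\label{thm:main}
Each operator $\pi(z_i)-W^*\rho(z_i)W$, $1\leq i\leq\ell+1$, is a sum of at most
$2^\ell$ shift operators with weights bounded by $(\ell+2)\,q^h$. More precisely, for
every $\lambda\in\Lambda_0$,
\begin{equation}\label{eq:main}
\sum_{i=1}^{\ell+1}\big\|\big(\pi(z_i^*)-W^*\rho(z_i^*)W\big)\ket{\lambda}\big\|^2
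\leq(\ell+1)(\ell+2)\,q^{2h}\;.
\end{equation}
\end{thm}

\noindent
This contains \cite[Theorem 5.3]{DA07}, which asserts a finite sum of shifts with
weights $O(q^h)$. The proof occupies the next two sections.

\section{Orthogonal polynomials on the quantum disk}\label{sec:3}

For $k,m\in\N$ let $V_{k,m}$ be the span of the monomials $B^{k-r}(B^*)^{m-r}$,
$0\leq r\leq\min(k,m)$, and let $V_{k,m}:=0$ if $k$ or $m$ is negative. By
\eqref{eq:disk},
\begin{equation}\label{eq:Af}
Af=q^{k-m}fA\qquad\forall\;f\in V_{k,m}\;.
\end{equation}
We write $g\sim\gamma B^k(B^*)^m$ when the difference of the two sides lies in
$V_{k-1,m-1}$.

For $s\geq 1$ consider the inner product $\inner{f,g}_s:=\tau_s(f^*g)$. Let
$f^s_{k,m}\sim B^k(B^*)^m$ be the element orthogonal to $V_{k-1,m-1}$, and let
$N^s_{k,m}$ be its squared norm. For fixed $s$ these polynomials are pairwise
orthogonal. This holds by construction if they have the same $k-m$, and otherwise
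because $f^*g$ has zero diagonal. Moreover,
\begin{equation}\label{eq:lead}
g\sim\gamma B^k(B^*)^m\quad\Longrightarrow\quad\inner{f^s_{k,m},g}_s=\gamma N^s_{k,m}\;.
\end{equation}

\begin{lemma}\label{lemma:norm}
With $(p)_r:=(1-p)(1-p^2)\cdots(1-p^r)$, we have
$$
N^s_{k,m}=p^{sm}\,\frac{(p)_k\,(p)_m\,(p)_{s+k-1}\,(p)_{s+m-1}}{(p)_{s+k+m-1}\,(p)_{s+k+m}}\;.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:disk} and induction, $B^*B^k=p^kB^kB^*+(1-p^k)B^{k-1}$. This identity and
its adjoint give, for $k\geq 1$,
\begin{align*}
[B^*,B^k(B^*)^m]&=(1-p^k)\,p^{-m}B^{k-1}(B^*)^mA^2\;,\\
B^k(B^*)^m-p^sB^{k-1}(B^*)^mB&\sim(1-p^{s+m})\,B^k(B^*)^m\;.
\end{align*}
Since $B^*A^{2s}=p^sA^{2s}B^*$, cyclicity of the trace yields the integration by parts
$$
\inner{g,[B^*,f]}_s=\inner{Bg-p^sgB,f}_s\;.
$$
Take $f=f^s_{k,m}$ and $g=f^{s+1}_{k-1,m}$. Then $[B^*,f]=f'A^2$ with
$f'\sim(1-p^k)p^{-m}B^{k-1}(B^*)^m$, so the left hand side is $\inner{g,f'}_{s+1}$. On
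the right, $Bg-p^sgB\sim(1-p^{s+m})B^k(B^*)^m$. By \eqref{eq:lead},
$$
(1-p^k)\,p^{-m}N^{s+1}_{k-1,m}=(1-p^{s+m})\,N^s_{k,m}\;.
$$
Next, $f\mapsto f^*$ maps $V_{k,m}$ onto $V_{m,k}$, and by \eqref{eq:Af} it multiplies
squared norms by $p^{s(k-m)}$. Hence $N^s_{m,k}=p^{s(k-m)}N^s_{k,m}$. Finally,
$N^s_{0,0}=(1-p^s)^{-1}$. These three relations determine $N^s_{k,m}$ by induction on
$k+m$, and the stated expression satisfies all three.
\end{proof}

We now multiply such polynomials, one for each level. Given $\lambda\in\Lambda_0$, put
$b_0^\pm:=\max(\pm b_0,0)$ and
\begin{align*}
k_1&:=b_1-b_0^+\;, & m_1&:=a_1-b_0^-\;, & s_1&:=1+|b_0|\;,\\
k_i&:=b_i-b_{i-1}\;, & m_i&:=a_i-a_{i-1}\;, & s_i&:=i+a_{i-1}+b_{i-1}\qquad(2\leq i\leq\ell)\;.
\end{align*}
The numbers $k_i,m_i$ are non-negative and, together with $b_0$, they determine
$\lambda$. Note also that $s_i=i+|b_0|+\sum_{r<i}(k_r+m_r)$. Write
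$f_i:=f^{s_i}_{k_i,m_i}=\sum_r\gamma_{i,r}B^{k_i-r}(B^*)^{m_i-r}$, and homogenize it by
means of $R_i:=z_1z_1^*+\ldots+z_{i+1}z_{i+1}^*$:
$$
y_0:=z_1^{b_0^+}(z_1^*)^{b_0^-}\;,\qquad
y_i:=\sum\nolimits_r\gamma_{i,r}\,z_{i+1}^{k_i-r}(z_{i+1}^*)^{m_i-r}R_i^r\;,\qquad
Y_\lambda:=y_\ell\cdots y_1y_0\;.
$$
We have $\varphi(R_i)=1^{\otimes(i+1)}\otimes(A^2)^{\otimes(\ell-i)}$. So $\varphi(y_i)$
has $f_i$ in position $i$ and $A^{k_i+m_i}$ in each later position, and therefore
\begin{equation}\label{eq:Y}
\varphi(Y_\lambda)=u^{b_0}\otimes f_1A^{s_1-1}\otimes\ldots\otimes f_\ell A^{s_\ell-\ell}\;.
\end{equation}

\begin{lemma}\label{lemma:basis}
The vector $Y_\lambda\in\HH$ is a multiple of $\ket{\lambda}$, and
$\|Y_\lambda\|^2=\kappa\prod_{i=1}^\ell N^{s_i}_{k_i,m_i}$.
\end{lemma}

\begin{proof}
The $\tau_i$-inner product of $fA^{s-i}$ and $gA^{s-i}$ is $\inner{f,g}_s$, so the norm
follows from (H) and \eqref{eq:Y}. The vectors $Y_\lambda$ are also pairwise
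orthogonal. Indeed, two distinct labels either have different $b_0$, or have the same
$s_i$ at the first level $i$ where their pairs $(k_i,m_i)$ differ.

Now apply $y_0,y_1,\ldots,y_\ell$ in turn to $\ket{0}$, and follow a level $i\geq 1$. By
(S), a letter $z_r$ raises $b_i$ by at most one and never raises $a_i$, while a letter
$z_r^*$ raises $a_i$ by at most one and never raises $b_i$. The product $y_i\cdots y_0$
is a combination of words with $b_i$ unstarred and $a_i$ starred letters, so it brings
level $i$ at most to $(a_i,b_i)$. The later factors leave this level unchanged: since
$R_r=1-\sum_{v>r+1}z_vz_v^*$, they are polynomials in the $z_v,z_v^*$ with $v\geq i+2$.
In the same way, $y_0$ brings level $0$ exactly to $b_0$, where it then stays.

Thus $Y_\lambda$ is a combination of $\ket{\lambda}$ and of vectors $\ket{\mu}$ with a
smaller value of $\sum_{i\geq 1}(a_i+b_i)$. By induction on this sum, each such
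$\ket{\mu}$ is a multiple of $Y_\mu$, and so is orthogonal to $Y_\lambda$.
\end{proof}

\section{Proof of the main theorem}\label{sec:4}

Fix $\lambda\in\Lambda_0$, and abbreviate $c_j=c_j(\lambda)$ and $t_j=t_j(\lambda)$.

\begin{lemma}\label{lemma:c}
For $0\leq j\leq\ell$ we have $\;t_jc_j\geq t_j^2-(\ell+1-j)\,p^h$.
\end{lemma}

\begin{proof}
If $b_j\leq 0$, then $t_j^2\leq p^h$ by \eqref{eq:t}. If $j\geq 1$ and $b_j=b_{j-1}$,
then $t_j=0$. In both cases the claim follows from (P).

In the remaining cases $b_j\geq 1$ and $\lambda':=\lambda-\varepsilon_j\in\Lambda_0$. The
passage from $\lambda$ to $\lambda'$ lowers $k_j$ by one ($b_0$, if $j=0$), lowers $s_i$
by one for every $i>j$, and changes none of the other parameters. By \eqref{eq:Y} and
\eqref{eq:Af}, $\varphi(z_{j+1}Y_{\lambda'})$ is obtained from $\varphi(Y_\lambda)$ by
the replacements
$$
f_j\to Bf^{s_j}_{k_j-1,m_j}\quad(\text{if }j\geq 1)\;,\qquad
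f_i\to q^{k_i-m_i}f^{s_i-1}_{k_i,m_i}\quad(i>j)\;.
$$
Hence \eqref{eq:lead} gives
\begin{equation}\label{eq:YzY}
\inner{Y_\lambda,z_{j+1}Y_{\lambda'}}=\|Y_\lambda\|^2\prod\nolimits_{i>j}q^{k_i-m_i}\;.
\end{equation}
By Lemma \ref{lemma:basis}, it follows that
$$
c_j^2=\frac{N^{s_j}_{k_j,m_j}}{N^{s_j}_{k_j-1,m_j}}\;
\prod_{i>j}p^{k_i-m_i}\frac{N^{s_i}_{k_i,m_i}}{N^{s_i-1}_{k_i,m_i}}\;,
$$
where the first factor is absent for $j=0$. By Lemma \ref{lemma:norm},
$$
\frac{N^s_{k,m}}{N^s_{k-1,m}}=\frac{(1-p^k)(1-p^{s+k-1})}{\Delta}\;,\qquad
p^{-m}\frac{N^s_{k,m}}{N^{s-1}_{k,m}}=\frac{(1-p^{s+k-1})(1-p^{s+m-1})}{\Delta}\;,
$$
with $\Delta=(1-p^{s+k+m-1})(1-p^{s+k+m})\leq 1$. Call $\Delta_i$ its value at level $i$.

Put $a_0:=0$, $\alpha_i:=a_{i-1}+b_i+i-1$ and $\beta_i:=a_i+b_{i-1}+i-1$. At a level
$i>j$ we have $k_i=b_i-b_{i-1}$, and the exponents $s+k-1$ and $s+m-1$ are $\alpha_i$
and $\beta_i$. At the level $j\geq 1$ the exponents $k$ and $s+k-1$ are $b_j-b_{j-1}$
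and $\alpha_j$ (in the opposite order if $j=1$ and $b_0<0$). Therefore
\begin{equation}\label{eq:c}
c_j^2=t_j^2\prod_{i\geq\max(j,1)}\frac{1-p^{\alpha_i}}{\Delta_i}\;\prod_{i>j}(1-p^{\beta_i})\;.
\end{equation}
Fewer than $2(\ell+1-j)$ exponents $\alpha_i,\beta_i$ occur here, and each of them is at
least $b_j$. By (P) and Bernoulli's inequality,
$$
c_j\geq t_j(1-p^{b_j})^{\ell+1-j}\geq t_j-(\ell+1-j)\,t_j\,p^{b_j}\;.
$$
Multiply by $t_j$, and use $t_j^2p^{b_j}\leq p^h$ from \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_j:=\pi(z_{j+1}^*)\ket{\lambda}$ and
$w_j:=W^*\rho(z_{j+1}^*)W\ket{\lambda}=t_j\ket{\lambda-\varepsilon_j}$. The relation
$\sum_iz_iz_i^*=1$ and \eqref{eq:t} give
$$
\sum\nolimits_j\|v_j\|^2=1=\sum\nolimits_jt_j^2\;.
$$
Since $\|w_j\|\leq t_j$ and $\inner{w_j,v_j}=t_jc_j$, Lemma \ref{lemma:c} yields
$$
\sum_{j=0}^\ell\|v_j-w_j\|^2\leq 2\sum_{j=0}^\ell(t_j^2-t_jc_j)
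\leq 2p^h\sum_{j=0}^\ell(\ell+1-j)=(\ell+1)(\ell+2)\,q^{2h}\;.
$$
This is \eqref{eq:main}. In particular, every entry in column $\lambda$ of
$\pi(z_i^*)-W^*\rho(z_i^*)W$ has modulus at most $(\ell+2)q^h$. By (S), this operator
changes the label by one of at most $2^\ell$ fixed translations, and the entries
belonging to each translation form a shift operator. None of these translations
raises $h$, so the adjoint shifts obey the same bound.
\end{proof}

\section{Comparison with the literature}\label{sec:5}

The statement of the theorem, apart from the explicit constant, and the maps $\rho$ and
$W$ are due to D'Andrea \cite{DA07}. Pal and Sundar \cite{PS10} analyze the same
operators, also through the Clebsch--Gordan coefficients, in order to prove regularity
of the equivariant spectral triple and compute its dimension spectrum. Their finer
results are not recovered here.

The material of Section \ref{sec:3} is known, and we have included proofs to keep the
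argument self-contained. Up to normalization, the $f^s_{k,m}$ are the $q$-disk
polynomials, which Noumi, Yamada and Mimachi \cite{NYM93} identified with the zonal
spherical functions. Floris \cite{Flo97} used them to describe the associated
spherical functions, and a full basis in separated variables is constructed by Iorgov
and Klimyk \cite{IK03}. Lemma \ref{lemma:norm} is equivalent to the norm formula for
little $q$-Jacobi polynomials, and its proof is the classical one by lowering and
raising operators. What we have not found elsewhere is the reduction of the theorem,
through the sphere relation, to the one-sided bound of Lemma \ref{lemma:c}.

As a check, \eqref{eq:c} agrees with the principal term of \cite[(5.2)--(5.3)]{DA07}
once the products there are cancelled. A reader who prefers to start from those
formulas, as \cite{DA07} does, needs only the part of Section \ref{sec:4} from
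\eqref{eq:c} onwards.

Finally, the theorem depends on the phases of the basis vectors, so a normalization such
as (P) has to be imposed when working with other sign conventions. It is always
available: one may take $\ket{\lambda}=(-1)^{m_1}Y_\lambda/\|Y_\lambda\|$. In the cases
covered by \eqref{eq:YzY} the inner product is positive and $m_1$ does not change. The
only other case with $\lambda-\varepsilon_j\in\Lambda_0$ is $j=0$, $b_0\leq 0$. There
$m_1$ drops by one, and the same computation gives a negative inner product, because
$f_1$ is replaced by a positive multiple of
$f^{s_1+1}_{k_1-1,m_1-1}A^2\sim-p^{m_1-1}B^{k_1}(B^*)^{m_1}$.

\begin{thebibliography}{NYM93}

\bibitem[Con04]{Con04}
A.~Connes, \emph{Cyclic cohomology, quantum group symmetries and the local index formula
for $SU_q(2)$}, J. Inst. Math. Jussieu \textbf{3} (2004), 17--68.

\bibitem[CP07]{CP07}
P.S.~Chakraborty and A.~Pal, \emph{Characterization of $SU_q(\ell+1)$-equivariant spectral
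triples for the odd dimensional quantum spheres}, J. Reine Angew. Math. \textbf{623}
(2008), 25--42; arXiv:math/0701694.

\bibitem[DA07]{DA07}
F.~D'Andrea, \emph{Noncommutative Geometry and Quantum Group Symmetries}, Ph.D. thesis,
SISSA, Trieste, 2007; arXiv:0811.3187.

\bibitem[Flo97]{Flo97}
P.G.A.~Floris, \emph{Addition formula for $q$-disk polynomials}, Compositio Math.
\textbf{108} (1997); arXiv:math/9411231 (we follow the arXiv numbering).

\bibitem[Hil02]{Hil02}
D.~Hilbert, \emph{Mathematical problems}, Bull. Amer. Math. Soc. \textbf{8} (1902), 437--479.

\bibitem[IK03]{IK03}
N.Z.~Iorgov and A.U.~Klimyk, \emph{A Laplace operator and harmonics on the quantum complex
vector space}, J. Math. Phys. \textbf{44} (2003); arXiv:math/0207244.

\bibitem[MK22]{MK22}
M.H.~Mikkelsen and J.~Kaad, \emph{The Haar state on the Vaksman--Soibelman quantum spheres},
arXiv:2212.10903.

\bibitem[NYM93]{NYM93}
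M.~Noumi, H.~Yamada and K.~Mimachi, \emph{Finite dimensional representations of the quantum
group $GL_q(n;\mathbb{C})$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$},
Japan. J. Math. \textbf{19} (1993), 31--80.

\bibitem[PS10]{PS10}
A.~Pal and S.~Sundar, \emph{Regularity and dimension spectrum of the equivariant spectral
triple for the odd-dimensional quantum spheres}, J. Noncommut. Geom. \textbf{4} (2010);
arXiv:0811.3810.

\bibitem[VS91]{VS91}
L.L.~Vaksman and Ya.S.~Soibelman, \emph{Algebra of functions on the quantum group $SU(n+1)$,
and odd-dimensional quantum spheres}, Leningrad Math. J. \textbf{2} (1991), 1023--1042.

\end{thebibliography}

\end{document}
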